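\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Exp}{Exp}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}[1]{\mathbf{1}[#1]}
\newcommand{\pim}{\pi_{\min}}
\newcommand{\ea}{\bm{\epsilon}\cdot\bm{\alpha}}
\newcommand{\db}{\bm{\delta}\cdot\bm{\beta}}
\newcommand{\dbi}{\bm{\delta}\cdot\bm{\beta}^{-1}}

\title{Ranks in Tiered Random Matching Markets:\\ A Proof by Counting Couples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ashlagi, Braverman, Saberi, Thomas and Zhao determined the average rank of each
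tier, and the probability that two tiers match, in the man-optimal stable
matching of a random market with public scores. We give a short, self-contained
proof of their results. It uses an exact martingale attached to each woman,
together with the fact that a tier of men has as many partners as members.
The argument also shows that the number of couples formed between any two tiers
concentrates, as those authors conjectured.
\end{abstract}

\section{Introduction}

The deferred acceptance algorithm of Gale and Shapley~\cite{GS62} finds the
stable matching that is best for the proposing side. When $n$ men propose to $n$
women and all preferences are uniformly random, the average man ranks his partner
about $\ln n$, and the average woman ranks hers about $n/\ln n$~\cite{Pit89}.

Ashlagi, Braverman, Saberi, Thomas and Zhao~\cite{ABSTZ} extended this picture to
\emph{tiered markets}. Each side has a fixed number of tiers. A fraction
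$\epsilon_i$ of the women have public score $\alpha_i$, and a fraction $\delta_j$
of the men have public score $\beta_j$. Every agent orders the other side by
sampling without replacement, with probabilities proportional to the scores.
Write $\bm\beta^{-1}=(1/\beta_j)_j$ and $\alpha_{\min}=\min_i\alpha_i$. Their main
result, which we reprove, says that for each fixed $\eta>0$ the man-optimal
stable matching has the following properties as $n\to\infty$.
\begin{enumerate}
\item[(i)] (Theorem~\ref{thm:men}.) With probability tending to $1$, the men of
tier $j$ have average rank
\[ (1\pm\eta)\,\frac{\ea}{\alpha_{\min}}\cdot\frac{1}{\dbi}\cdot
   \frac{\ln n}{\beta_j}. \]
\item[(ii)] (Theorem~\ref{thm:women}.) With probability tending to $1$, the women
of tier $i$ have average rank
\[ (1\pm\eta)\,(\db)(\dbi)\,\frac{\alpha_{\min}}{\alpha_i}\cdot\frac{n}{\ln n}. \]
\item[(iii)] (Theorem~\ref{thm:types}.) A given woman, of any tier, has a partner
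in tier $j$ with probability $(1\pm\eta)\delta_j$.
\end{enumerate}
We also recover their estimate of a man's expected rank, with the same relative
error $O(1/\ln n)$. Finally, we show that with probability tending to $1$ there
are $(1\pm\eta)\epsilon_i\delta_jn$ couples between tiers $i$ and $j$. This is
conjectured in the appendix on match types of the arXiv version of~\cite{ABSTZ}.

\subparagraph*{Intuition.}
Suppose the men of tier $j$ make $T_j$ proposals in total. All men choose their
targets from the same distribution, so tier $j$ supplies a share
$\beta_jT_j/\sum_k\beta_kT_k$ of the total score of a typical woman's proposers.
She selects among her proposers in proportion to score, so tier $j$ should win
this same share of the women. But we know what share it wins: exactly $\delta_j$,
since everyone is matched. Hence $T_j$ is proportional to $\delta_j/\beta_j$.
The sum of the $T_j$ is a coupon collector time, and this determines them all.

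\subparagraph*{Techniques.}
The obstacle to this reasoning is that a woman's answers affect who proposes to
her later. We therefore cannot condition on her final set of proposers and treat
her choice as a fresh sample. Instead we use a martingale
(Lemma~\ref{lem:mart}). Let $\Gamma_w$ be the total score of the men who have
proposed to $w$, and give each proposal a numerical label. Then $\Gamma_w$ times
the label she holds is an unbiased estimate of the score-weighted sum of all
labels she has received, even when the proposals arrive adaptively.

We apply this twice. Labeling a proposal by its position on the proposer's list
bounds the second moment of the men's ranks, which lets us pass to sampling with
replacement. Labeling it by the indicator of a tier makes the count above
rigorous. The other estimates are second-moment calculations and one Chernoff
bound.

\subsection{Related literature}

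The only earlier proof of (i)--(iii) that we know is the one in~\cite{ABSTZ}.
It withholds two men, shows that the rest of the market reaches a ``smooth''
state, compares the two men's ranks with geometric variables, controls the
rejection chains that could displace them, and bounds the covariance of their
ranks. This yields (i), from which (ii) and (iii) are deduced. None of these
steps is needed here. The link between shares of score and shares of partners
is already in~\cite{ABSTZ}, where it leads from (i) to (iii); we use it in the
opposite direction. We also take from that paper the weighted coupon collector,
the acceptance probability in Lemma~\ref{lem:deferred}, and the plan of computing
a woman's rank conditionally on the run of the algorithm. All are proved below.

The comparison with a coupon collector, and the device of letting men repeat
proposals, go back to Wilson~\cite{Wil72} and Knuth~\cite{Knu76}. The
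calculation behind our martingale is known in sampling theory. A woman performs
weighted reservoir sampling~\cite{Cha82} with a reservoir of size one, and the
same one-step calculation underlies Ting's Unbiased Space Saving
sketch~\cite{Tin18}. Our contribution is its application to deferred acceptance.
A related use of counting, which compares the numbers of unmatched agents on the
two sides, appears in~\cite{KMQ20}.

Ashlagi, Braverman and Zhao~\cite{ABZ23} treat more general logit preferences,
using the representation by exponential values that we also adopt. They show
that in every stable matching the suitably rescaled ranks have a nearly
exponential empirical distribution. That statement leaves the parameter
dependent on the matching and does not by itself control averages. Simplified
proofs for unbalanced markets with uniform preferences, giving ranks up to
constant factors, appear in~\cite{CT19,MPV25}.

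Section~\ref{sec:prelim} sets up the process, and Section~\ref{sec:coupon} counts
its steps. Section~\ref{sec:men} contains the main argument and proves (i).
Section~\ref{sec:women} proves (ii) and (iii).

\section{Definitions and Preliminaries}\label{sec:prelim}

\begin{definition}
Fix positive vectors $\bm\alpha,\bm\epsilon\in\mathbb R^{k_1}$ and
$\bm\beta,\bm\delta\in\mathbb R^{k_2}$ with $\sum_i\epsilon_i=\sum_j\delta_j=1$.
In the \emph{tiered market} of size $n$, the women form tiers $W_i$ of size
$\epsilon_in$ and the men form tiers $M_j$ of size $\delta_jn$. A woman
$w\in W_i$ has score $\alpha(w)=\alpha_i$, and a man $m\in M_j$ has score
$\beta(m)=\beta_j$. Independently, each agent lists the entire other side by
sampling without replacement in proportion to score.
\end{definition}

Scaling $\bm\beta$ changes neither the market nor the formulas in (i)--(iii), so
we assume that every $\beta_j\ge1$. Let $\mu$ be the man-optimal stable matching.
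The \emph{rank} $r_a$ of an agent $a$ is the position of $\mu(a)$ on the list of
$a$, the favorite having position $1$.

In deferred acceptance, an unmatched man proposes to the best woman he has not
yet tried, and she keeps the best proposer she has seen. This is repeated until
all men are matched. The one fact we quote about stable matchings is that the
outcome is $\mu$, whichever unmatched man is chosen at each
step~\cite{GS62,MW71}. Thus $m$ makes exactly $r_m$ proposals, the last of them
to $\mu(m)$.

\subsection{Running the algorithm with re-proposals}

Put $\pi_w=\alpha(w)/(n\,\ea)$. Give each man an infinite sequence of independent
draws from $\pi$, and let him list the women in order of first appearance. Give
each woman $w$ independent values $Y_{wm}\sim\Exp(\beta(m))$, where the parameter
is the rate, and let her list the men by increasing value. These lists have the
required distribution. For the women, this is because the smallest value belongs
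to each man with probability proportional to his rate, and exponentials are
memoryless.

At step $t=1,2,\dots$, let $m_t$ be the first unmatched man in a fixed order. He
reads the next entry $w_t$ of his sequence. If he has drawn $w_t$ before, the
step is a \emph{re-proposal} and nothing happens. Otherwise the step is a
\emph{proposal}, which $w_t$ answers as in deferred acceptance. We never count
re-proposals as proposals.

Let $T$ be the last step, and for $t>T$ let $w_t$ be additional independent draws
from $\pi$. The \emph{history} $\F_t$ records the draws and answers up to step
$t$. Given $\F_{t-1}$ and all the women's values, $w_t$ has law $\pi$. In
particular, the $w_t$ are i.i.d. A woman is matched from her first draw onward,
so $T$ is the first time at which every woman has been drawn.

Let $\Gamma_w$ be the total score of the men who have proposed to $w$ so far.
Except when we discuss a particular step, this and similar quantities are
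evaluated at time $T$.

\begin{lemma}\label{lem:deferred}
Condition on the history after any step, including the last. Consider the values
$Y_{wm}$ for which $m$ has not proposed to $w$, and the value $Y_w$ that each
matched woman $w$ assigns to her current partner. These variables are
independent, with $Y_{wm}\sim\Exp(\beta(m))$ and $Y_w\sim\Exp(\Gamma_w)$. If the
next step is a proposal from $m$ to $w$, it is accepted with probability
$\beta(m)/(\beta(m)+\Gamma_w)$.
\end{lemma}
\begin{proof}
We use induction on the steps. A draw reveals nothing about the values. The
first proposal to $w$ is accepted, and merely renames $Y_{wm}$ as $Y_w$. A later
proposal reveals which of $Y_{wm}$ and $Y_w$ is smaller, and replaces the pair by
its minimum. For independent exponentials of rates $\beta$ and $\Gamma$, the first
is smaller with probability $\beta/(\beta+\Gamma)$, and the minimum is
$\Exp(\beta+\Gamma)$ independently of which is smaller.
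\end{proof}

\subparagraph*{Notation.}
We take $n$ large. Implied constants depend only on the tier parameters. They
remain bounded under small changes of $\bm\epsilon$ and $\bm\delta$, so rounding
the tier sizes is harmless. We write $O_2(a)$ for a random variable $X$ with
$\|X\|_2=(\E X^2)^{1/2}=O(a)$. A sum of $n$ such terms is $O_2(na)$, and it is
$O_2(\sqrt n\,a)$ if the terms are orthogonal. Let $\pim$ and $\pi_{\max}$ be the
extreme values of $\pi_w$; both are $\Theta(1/n)$, and $\pim\le1/n$. Set
\[
 h=\dbi,\qquad
 \tau=\frac{\ln n}{\pim}=\frac{\ea}{\alpha_{\min}}\,n\ln n,\qquad
 \gamma_w=\frac{\pi_w\tau}{h}=\frac{\alpha(w)}{\alpha_{\min}}\cdot\frac{\ln n}{h}.
\]

\section{The Coupon Collector and the Number of Draws}\label{sec:coupon}

We first estimate how long the process runs and how its draws are spread over
the women. Neither estimate involves the women's preferences.

\begin{lemma}\label{lem:coupon}
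We have $T=\tau+O_2(n)$ and $\P[T\le\tau/2]=O(n^{-1/2})$.
\end{lemma}
\begin{proof}
For every integer $t\ge0$, a union bound gives
\[ \P[T>t]\le ne^{-\pim t}=e^{-\pim(t-\tau)}. \]
Now let $t\le\tau$, and let $U$ count the women of score $\alpha_{\min}$ who are
absent from $w_1,\dots,w_t$. Since $1-x\ge e^{-x-x^2}$ on $[0,1/2]$ and
$\pim^2t\le1$, we have $\E U=\Omega(ne^{-\pim t})$. Since
$(1-2\pim)^t\le(1-\pim)^{2t}$, the absences are pairwise negatively correlated, so
$\Var U\le\E U$. By Chebyshev's inequality,
\[ \P[T\le t]\le\P[U=0]\le 1/\E U=O\big(e^{-\pim(\tau-t)}\big). \]
The two tail bounds give $\E(T-\tau)^2=O(\pim^{-2})$. Taking
$t=\lfloor\tau/2\rfloor$ gives the second claim.
\end{proof}

Let $T_j$ be the number of steps taken by men of tier $j$, and let $N_{jw}$ be the
number of those steps that draw $w$. Put $N_w=\sum_jN_{jw}$ and
$D_{jw}=N_{jw}-\pi_wT_j$.

\begin{lemma}\label{lem:draws}
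We have $\E D_{jw}=0$, $D_{jw}=O_2(\sqrt{\ln n})$, and
$N_w=\pi_w\tau+O_2(\sqrt{\ln n})$.
\end{lemma}
\begin{proof}
Write
\begin{equation}\label{eq:D}
 D_{jw}=\sum_{t\ge1}\one{t\le T,\ m_t\in M_j}\,\big(\one{w_t=w}-\pi_w\big).
\end{equation}
The first factor is determined by $\F_{t-1}$. The terms are therefore martingale
differences, and their second moments sum to at most $\pi_w\E T=O(\ln n)$. So the
series converges in $L^2$, and the first two claims follow. For the third, use
$N_w=\pi_wT+\sum_jD_{jw}$ and Lemma~\ref{lem:coupon}.
\end{proof}

\section{Ranks of the Men}\label{sec:men}

\subsection{A martingale for each woman}

Give each proposal a \emph{label} in $[0,n]$ that is known before it is answered.
That is, the label at step $t$ is a function of $\F_{t-1}$ and $w_t$. Define
\[
 Z_w=\Gamma_w\cdot(\text{label of the proposal $w$ holds})
 \;-\sum_{\text{proposals to }w}(\text{score of the proposer})\cdot(\text{label}),
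\]
with $Z_w=0$ until $w$ receives a proposal.

\begin{lemma}\label{lem:mart}
At the end of the process, $\E Z_w=0$. Moreover, $\E[Z_wZ_{w'}]=0$ for
$w'\ne w$, and $\E[Z_wD_{jw}]=0$ for every $j$.
\end{lemma}
\begin{proof}
Only a proposal to $w$ changes $Z_w$. Condition on $\F_{t-1}$ and $w_t$, and
suppose that step $t$ is such a proposal, with score $\beta$ and label $y$.
Suppose $w$ has so far received total score $\Gamma$ and holds label $x$ (take
$x=0$ if $\Gamma=0$). By Lemma~\ref{lem:deferred}, the first term of $Z_w$ moves
from $\Gamma x$ to a value with mean
\[
 (\Gamma+\beta)\Big(\frac{\Gamma}{\Gamma+\beta}\,x+
 \frac{\beta}{\Gamma+\beta}\,y\Big)=\Gamma x+\beta y.
\]
The subtracted sum also grows by $\beta y$. Hence the increment of $Z_w$ has mean
zero given $\F_{t-1}$ and $w_t$. So $Z_w$ is a martingale. It is bounded for fixed
$n$, because $w$ receives at most $n$ proposals. Its final value is thus the
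$L^2$ sum of its increments, and has mean zero.

Martingale increments at different steps are orthogonal, so for the two products
it remains to consider a common step $t$. There, at most one of $Z_w$ and
$Z_{w'}$ changes. The $t$th term of~\eqref{eq:D} is determined by $\F_{t-1}$ and
$w_t$, and so is orthogonal to the increment of $Z_w$.
\end{proof}

For example, give label $1$ to the proposals of one man $m$ and label $0$ to all
others. Summing over $w$ gives $\beta(m)\,\E r_m=\E\,\Gamma_{\mu(m)}$, an exact
relation between rank and popularity that holds for every $n$.

\subsection{Re-proposals are rare}

Let $R_w$ be the number of re-proposals to $w$, and let $R=\sum_wR_w$.

\begin{lemma}\label{lem:repeats}
We have $\E R_w=O(n^{-1/3})$ and $R_w=O_2(\sqrt{\ln n})$.
\end{lemma}
\begin{proof}
Give the $k$th proposal of each man the label $k$. At the end, $\mu(m)$ holds the
label $r_m$. Summing $\E Z_w=0$ over $w$ gives
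\[
 \E\sum_m\beta(m)\frac{r_m(r_m+1)}2=\E\sum_m\Gamma_{\mu(m)}\,r_m
 \le\E\sum_m\Big(\frac{r_m^2}{4}+\Gamma_{\mu(m)}^2\Big).
\]
Now $\beta(m)\ge1$, the map $\mu$ is a bijection, and
$\Gamma_w\le\beta_{\max}N_w=O_2(\ln n)$ by Lemma~\ref{lem:draws}. Therefore
\[ \E\sum_m r_m^2\le4\sum_w\E\,\Gamma_w^2=O(n\ln^2n). \]
Given the past, a step by a man who has made $k$ proposals is a re-proposal with
probability at most $k\pi_{\max}$, and $k\le\max_mr_m$. Summing over the steps and
applying Cauchy--Schwarz,
\[
 \E R\le\pi_{\max}\,\E\big[T\max_mr_m\big]
 \le\pi_{\max}\|T\|_2\Big(\E\sum_mr_m^2\Big)^{1/2}=O(\sqrt n\,\ln^2n).
\]
By symmetry, $\E R_w$ is the same for all $\Theta(n)$ women in a tier, which proves
the first claim. The second follows from $\P[R_w>0]\le\E R_w$,
Lemma~\ref{lem:draws}, and
\[ R_w\le N_w\one{R_w>0}\le\pi_w\tau\,\one{R_w>0}+|N_w-\pi_w\tau|. \qedhere \]
\end{proof}

\subsection{Counting the partners of a tier}

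Let $\Gamma_{jw}$ be the part of $\Gamma_w$ contributed by tier $j$, and let
$I_{jw}=\one{\mu(w)\in M_j}$. Give label $1$ to the proposals from tier $j$ and
label $0$ to the rest. The variable in Lemma~\ref{lem:mart} becomes
\[ Z_{jw}=\Gamma_wI_{jw}-\Gamma_{jw}. \]
For fixed $j$ these variables are orthogonal, and
$|Z_{jw}|\le\Gamma_w=O_2(\ln n)$. All three theorems will follow from the next
estimate.

\begin{proposition}\label{prop:weights}
For every woman $w$ and every tier $j$ of men,
\[
 \Gamma_{jw}=\delta_j\gamma_w+O_2(\sqrt{\ln n}),\qquad
 \Gamma_w=\gamma_w+O_2(\sqrt{\ln n}).
\]
Consequently,
\begin{equation}\label{eq:Z}
 Z_{jw}=\gamma_w(I_{jw}-\delta_j)+O_2(\sqrt{\ln n}).
\end{equation}
\end{proposition}
\begin{proof}
Put $B=\sum_j\beta_jT_j$ and $D_w=\sum_j\beta_jD_{jw}$. All but at most $R_w$ of the
draws counted by $N_{jw}$ are proposals, so
\begin{equation}\label{eq:Gamma}
 \Gamma_{jw}=\pi_w\beta_jT_j+\beta_jD_{jw}+O(R_w),\qquad
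 \Gamma_w=\pi_wB+D_w+O(R_w).
\end{equation}
Substitute these into $Z_{jw}$, divide by $n\pi_w=\Theta(1)$, and sum over $w$.
Every man has exactly one partner, so $\sum_wI_{jw}=\delta_jn$, and we obtain
\begin{equation}\label{eq:count}
 \sum_w\frac{Z_{jw}}{n\pi_w}
 =\delta_jB-\beta_jT_j+\sum_w\frac{D_wI_{jw}-\beta_jD_{jw}+O(R_w)}{n\pi_w}.
\end{equation}
The left side is $O_2(\sqrt n\ln n)$ by orthogonality. The last sum is
$O_2(n\sqrt{\ln n})$ by Lemmas~\ref{lem:draws} and~\ref{lem:repeats}. Hence
\[ \beta_jT_j=\delta_jB+O_2(n\sqrt{\ln n}). \]
Dividing by $\beta_j$ and summing over $j$ gives $T=hB+O_2(n\sqrt{\ln n})$. By
Lemma~\ref{lem:coupon}, it follows that
\[
 B=\tau/h+O_2(n\sqrt{\ln n}),\qquad
 \beta_jT_j=\delta_j\tau/h+O_2(n\sqrt{\ln n}).
\]
Inserting these in~\eqref{eq:Gamma} completes the proof.
\end{proof}

\subsection{Average and expected rank of the men}

\begin{theorem}\label{thm:men}
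Let $\overline R^M_j$ be the average rank of the men in tier $j$, and put
\[
 u_j=\frac{\tau}{nh\beta_j}
 =\frac{\ea}{\alpha_{\min}}\cdot\frac1{\dbi}\cdot\frac{\ln n}{\beta_j}.
\]
For every $\eta>0$, we have $\overline R^M_j=(1\pm\eta)u_j$ with probability
$1-O(1/(\eta^2\ln n))$. Moreover, $\E r_m=u_j+O(1)$ for every $m\in M_j$.
\end{theorem}
\begin{proof}
Count the proposals of tier $j$ by their recipients. Since
$\sum_w\gamma_w=\tau/h$, Proposition~\ref{prop:weights} gives
\[
 \overline R^M_j=\frac1{\delta_jn}\sum_w\frac{\Gamma_{jw}}{\beta_j}
 =u_j+O_2(\sqrt{\ln n}).
\]
Chebyshev's inequality proves the first claim.

For the sharper estimate of the mean, multiply~\eqref{eq:Z} by
$D_w=O_2(\sqrt{\ln n})$ and take expectations. We have $\E[Z_{jw}D_w]=0$ by
Lemma~\ref{lem:mart} and $\E D_w=0$ by Lemma~\ref{lem:draws}. So Cauchy--Schwarz
gives $\gamma_w\E[D_wI_{jw}]=O(\ln n)$, that is, $\E[D_wI_{jw}]=O(1)$. The
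expectation of~\eqref{eq:count} now reads $\beta_j\E T_j=\delta_j\E B+O(n)$.
Eliminating $\E B$ as before, with $\E T=\tau+O(n)$, gives
$\E T_j=\delta_jnu_j+O(n)$. Finally, $T_j-R\le\sum_{m\in M_j}r_m\le T_j$ and
$\E R=o(n)$, and the men of one tier have equal expected ranks by the symmetry of
the market.
\end{proof}

\section{Ranks of the Women and the Distribution of Match Types}\label{sec:women}

\subsection{Average rank of the women}

Given the history, a woman's expected rank is nearly proportional to
$1/\Gamma_w$. We already know the typical value of $\Gamma_w$, so the remaining
task is to check that unusually small values contribute little.

\begin{theorem}\label{thm:women}
Let $\overline R^W_i$ be the average rank of the women in tier $i$, and put
\[ v_i=(\db)(\dbi)\,\frac{\alpha_{\min}}{\alpha_i}\cdot\frac n{\ln n}. \]
Then $\E|\overline R^W_i-v_i|=O(v_i/\sqrt{\ln n})$. In particular, for every
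$\eta>0$, we have $\overline R^W_i=(1\pm\eta)v_i$ with probability
$1-O(1/(\eta\sqrt{\ln n}))$.
\end{theorem}
\begin{proof}
Fix $w\in W_i$. The number $X$ of occurrences of $w$ in
$w_1,\dots,w_{\lfloor\tau/2\rfloor}$ is binomial, with mean at least
$\frac12\ln n-1$. The Chernoff bound $\P[X\le\E X/2]\le e^{-\E X/8}$ shows that
$X\ge\frac15\ln n$ with probability $1-O(n^{-1/16})$. If $T>\tau/2$ and $R_w=0$,
then $\Gamma_w\ge X$. By Lemmas~\ref{lem:coupon} and~\ref{lem:repeats}, therefore,
$\P[\Gamma_w<\frac15\ln n]=O(n^{-1/16})$. Since $\Gamma_w\ge1$ always,
\begin{equation}\label{eq:inverse}
 \|1/\Gamma_w\|_2=O(1/\ln n).
\end{equation}

Let $b=n\,\db$ be the total score of all men, so that $v_i=b/\gamma_w$. The men whom
$w$ prefers to her partner are the non-proposers $m$ with $Y_{wm}<Y_w$. By
Lemma~\ref{lem:deferred}, the women's ranks are independent given $\F_T$, with
means
\[
 \rho_w=\E[r_w\mid\F_T]
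 =1+\sum_{m\text{ did not propose to }w}\frac{\beta(m)}{\beta(m)+\Gamma_w}.
\]
The numerators add up to $b-\Gamma_w$, so
$b/(\Gamma_w+\beta_{\max})\le\rho_w\le b/\Gamma_w$. Hence
\[
 \E|\rho_w-v_i|
 \le v_i\,\E\Big[\frac{|\Gamma_w-\gamma_w|+\beta_{\max}}{\Gamma_w}\Big]
 =O\big(v_i/\sqrt{\ln n}\big),
\]
by Cauchy--Schwarz, Proposition~\ref{prop:weights} and~\eqref{eq:inverse}.

Given $\F_T$, the variable $\overline R^W_i$ is an average of $\epsilon_in$
independent variables in $[1,n]$, so its conditional variance is $O(n)$. It thus
differs from the average of the $\rho_w$ over $W_i$ by $O_2(\sqrt n)$. This proves
the first claim, and Markov's inequality gives the second.
\end{proof}

\subsection{The distribution of match types}

\begin{theorem}\label{thm:types}
Every woman $w$ satisfies $\P[\mu(w)\in M_j]=\delta_j+O(1/\sqrt{\ln n})$.
Moreover, for every $\eta>0$, the number of couples between $W_i$ and $M_j$ is
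$(1\pm\eta)\epsilon_i\delta_jn$ with probability $1-O(1/(\eta^2\ln n))$.
\end{theorem}
\begin{proof}
Dividing~\eqref{eq:Z} by $\gamma_w$ gives
\[ I_{jw}=\delta_j+Z_{jw}/\gamma_w+O_2(1/\sqrt{\ln n}). \]
Since $\E Z_{jw}=0$, the first claim follows. The variables $Z_{jw}/\gamma_w$ are
orthogonal and each is $O_2(1)$. Summing over $W_i$ therefore gives
$\sum_{w\in W_i}I_{jw}=\epsilon_i\delta_jn+O_2(n/\sqrt{\ln n})$, and Chebyshev's
inequality gives the second claim.
\end{proof}

\section{Summary}

The constants in a tiered market come from two constraints. Every woman must be
drawn, which fixes the total number of proposals. Every man must be matched,
which fixes how the proposals are divided among the tiers.
Lemma~\ref{lem:mart} turns the second constraint into the linear
relation~\eqref{eq:count}, so that no rejection chain has to be followed.

The identity $\E Z_w=0$ does not depend on the tier structure or on the
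distribution of the men's lists. It may therefore also be useful when scores grow
with $n$, or when the two sides differ in size.

\end{document}
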